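\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\UU}{\mathsf U}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}

\title{Knot Floer homology, torus links and braid axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that knot Floer homology detects the union of a positive torus link $T(a,b)$ and its braid axis whenever $\gcd(a,b)\le 2$. For all $a$ and $b$, it detects this link among links with the same number of components. In particular, knot Floer homology detects the link of every reducible simple plane curve singularity.
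\end{abstract}

\section{Introduction}

Knot Floer homology assigns a bigraded vector space $\HFK(L)$ to an oriented link $L\subset S^3$. Binns and Martin~\cite{BM} proved that it detects $T(2,4)$, $T(2,6)$, $T(3,3)$ and $L7n1$. Each of these four links is a torus link together with a braid axis, and in this paper we treat the whole family of such links.

For positive integers $a$ and $b$, let $\Lambda(a,b)$ be the closure of the $a$-braid $(\sigma_1\cdots\sigma_{a-1})^b$ together with its positively linked axis. It is the link of the singularity $x(y^a-x^b)=0$, and it has $\gcd(a,b)+1$ components. The four links above are $\Lambda(2,1)$, $\Lambda(3,1)$, $\Lambda(2,2)$ and $\Lambda(2,3)$. Our detection results, with coefficients in $\F=\Z/2\Z$, are as follows.

\begin{theorem}\label{main1}
Suppose $\gcd(a,b)\le2$. If $\HFK(L)\cong\HFK(\Lambda(a,b))$, then $L$ is isotopic to $\Lambda(a,b)$.
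\end{theorem}

\begin{theorem}\label{main2}
Let $a$ and $b$ be any positive integers. If $\HFK(L)\cong\HFK(\Lambda(a,b))$ and the two links have the same number of components, then $L$ is isotopic to $\Lambda(a,b)$.
\end{theorem}

The same statements follow for the mirror images. The singularities $A_{2k-1}$, $D_k$ and $E_7$ have links $\Lambda(k,1)=T(2,2k)$, $\Lambda(2,k-2)$ and $\Lambda(3,2)$, so Theorem~\ref{main1} has the following consequence.

\begin{corollary}
Knot Floer homology detects the link of every reducible simple plane curve singularity.
\end{corollary}

The closest results since~\cite{BM} are due to Binns and Dey. They showed that knot Floer homology detects $T(2,8)$ and $T(2,10)$~\cite{BD1}. They also showed that link Floer homology detects $T(n,nm)$ and every closed $2$-braid with its axis~\cite{BD2}. Binns~\cite{B} showed that rational link Floer homology detects $L9n15$, the link of $E_7$. Link Floer homology has one Alexander grading for each component and determines the Thurston norm. Knot Floer homology retains only the sum of these gradings, and most of our work goes into recovering the lost information.

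We have not been able to remove the extra hypothesis from Theorem~\ref{main2}. In general $\HFK$ does not determine the number of components. For example, the connected sum of the Whitehead link and its mirror has the same knot Floer homology as a connected sum of two positive and two negative Hopf links.

\begin{question}
When $\gcd(a,b)\ge3$, can a link with fewer components than $\Lambda(a,b)$ have the same knot Floer homology?
\end{question}

The proofs have two main ingredients. First, we reconstruct the top of the link Floer complex of $L$ from its bigraded ranks, one Koszul complex at a time. This is modelled on the staircase argument of Ozsv\'ath and Szab\'o~\cite{OSlens}, and on Borodzik, Liu and Zemke's description of the complex of an algebraic link as a free resolution~\cite{BLZ}. Second, we control the rest of the complex by a counting argument with twisted coefficients, similar to the coefficients used by Baldwin and Levine~\cite{BL}. The outcome is a class of Thurston norm zero, from which we extract annuli as in~\cite{BD2}.

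Section~\ref{s:prelim} contains the Floer-theoretic tools. In Section~\ref{s:model} we bound $\HFK(\Lambda(a,b))$, and in Section~\ref{s:crit} we give a criterion for a link to be $\Lambda(a,b)$. Section~\ref{s:one} treats coprime $a$ and $b$. In Section~\ref{s:link} we recover linking numbers. Sections~\ref{s:many} and~\ref{s:two} treat the remaining cases.

\section{Link Floer homology and twisted coefficients}\label{s:prelim}

Let $L=L_1\cup\dots\cup L_n$ with $n\ge2$. Write $l_{ij}$ for the linking numbers, and set $\lambda_j=\sum_{i\ne j}l_{ij}$. One obtains $\HFK(L)$ from $\HFL(L)$ by adding up the Alexander gradings $A=(A_1,\dots,A_n)$ and raising the Maslov grading by $(n-1)/2$~\cite{OSlink}.

Let $C$ be the link Floer complex over $R=\F[U_1,V_1,\dots,U_n,V_n]$, where $U_j$ and $V_j$ record the two basepoints on $L_j$~\cite{OSlink,Z}. We take $C$ to be \emph{minimal}, meaning that $\partial$ vanishes when all variables are set to zero. The elements of a homogeneous basis, called \emph{generators}, then form a basis of $\HFL(L)$.

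For the links of interest, $\HFL(L)$ has a single generator $x_0$ in Maslov grading $0$ and none in positive gradings. We measure gradings from $x_0$. The \emph{index} $\ind(z)$ is minus the Maslov grading of $z$. The \emph{level} is $v(z)=A(x_0)-A(z)\in\Z^n$, and the \emph{height} is $|v(z)|=\sum_jv_j(z)$. We also set $\beta(z)=|v(z)|-\ind(z)/2$. Knot Floer homology records index and height. If $U^aV^cz'$ is a term of $\partial z$, where $a,c\in\Z_{\ge0}^n$, then
\begin{equation}\label{e:arrow}
\ind(z')=\ind(z)+1-2|a|,\qquad v(z')=v(z)-a+c,\qquad \beta(z')=\beta(z)-\tfrac12+|c|.
\end{equation}
Poincar\'e polynomials $P$ use $\sigma$ for index, and $t_1,\dots,t_n$ for level or $t$ for height. They are compared coefficientwise. Write $e_j$ for the standard basis vectors and $e_I=\sum_{j\in I}e_j$. For a set $J$ of components, define
\[
\tau_j=A_j(x_0)-\tfrac12\lambda_j,\qquad \gamma_j=\lambda_j+\tau_j,\qquad \delta_J=\sum_{j\in J}\tau_j+\sum_{\{i,j\}\subset J}l_{ij}.
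\]
When $J$ contains every component we write $\delta$, so that $\delta=\sum_jA_j(x_0)$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Setting all $V_j=1$ gives homology $\F[\UU]$, generated by $x_0$, on which every $U_j$ acts as $\UU$. Setting also all $U_j=0$ gives homology with Poincar\'e polynomial $(1+\sigma)^{n-1}$~\cite{OSlink}.

\item[(F2)] Setting $U_j=1$ for $j\in J$, or setting $V_j=1$ for $j\in J$, gives a complex for the complementary sublink with $|J|$ free basepoints. The two complexes are therefore homotopy equivalent, with the roles of $U_j$ and $V_j$ exchanged for $j\in J$. Index $m$ and level $v$ in the first correspond in the second to index $m-2(\sum_{j\in J}v_j-\delta_J)$ and levels $v_i-\sum_{j\in J}l_{ij}$, for $i\notin J$~\cite{OSlink,MO}.

\item[(F3)] There are $R$-linear maps $A_{ij}$, preserving level and raising index by one, with $\partial A_{ij}+A_{ij}\partial=U_iV_i+U_jV_j$. These are the relative homology actions~\cite{Ni,Z}.

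\item[(F4)] The ranks of $\HFL(L)$ are symmetric under $v\mapsto 2A(x_0)-v$. Its Euler characteristic is $\Delta_L\prod_j(1-t_j)$, which fixes our normalization of the Alexander polynomial~\cite{OSlink}. If $L$ is non-split, the width of its support in the direction $u\in\Z^n=H^1(S^3-L)$ is the Thurston norm of $u$ plus $\sum_j|u_j|$~\cite{OSnorm}.
\end{itemize}
We also use the Torres formula~\cite{To}. Up to units, $\Delta_L|_{t_j=1}=(1-\prod_{i\ne j}t_i^{l_{ij}})\Delta_{L-L_j}$, where the right side must be divided by $1-t_i$ if $L-L_j$ is a knot $L_i$.

Here are three consequences of (F2). Call a homogeneous cycle \emph{essential} if it is nonzero in the homology $\F[\UU]$ of (F1). Equivalently, it is nonzero in homology when all variables are set to $1$. Since $x_0$ is the only generator of index at most $0$, an essential cycle of index $2h$ and level $v$ satisfies
\begin{equation}\label{e:ess}
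h\ge\sum_{j\in J}v_j-\delta_J,\quad\text{and equality for $J=\{j\}$ implies $v_i\le l_{ij}$ for all $i\ne j$.}
\end{equation}
Next, taking $J$ to contain every component shows that
\begin{equation}\label{e:acyc}
\text{the $\beta$-graded complex $C|_{V=0,\,U=1}$ is acyclic in degrees $\beta<\delta-\tfrac{n-1}2$.}
\end{equation}
Finally, the \emph{$U_j$-homology} is the homology obtained by setting $U_j=1$ and all other variables to zero, and the \emph{$V_j$-homology} is defined likewise. They are isomorphic. A $V_j$-homology class represented by $z$ corresponds to a $U_j$-homology class with
\begin{equation}\label{e:shift}
v_i=v_i(z)+l_{ij}\quad(i\ne j),\qquad \beta=\beta(z)-v_j(z)+\gamma_j .
\end{equation}

We now twist the coefficients. Take a Heegaard diagram for $L$. In the complement of each of the two families of attaching curves there is a component containing the basepoints of $L_j$; call these $\mathcal A_j$ and $\mathcal B_j$. Let $c_1,\dots,c_n$ be Laurent monomials in some indeterminates, with product $1$. Choose a homomorphism $\omega$ from domains to Laurent monomials with $\omega(\mathcal A_j-\mathcal B_j)=c_j$. Weight each disk by $\omega$, and work over the field of rational functions. The count of boundary degenerations in~\cite{OSlink} gives
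\begin{equation}\label{e:curv}
\partial^2=\sum_j\omega(\mathcal B_j)(1+c_j)U_jV_j .
\end{equation}
The homology $\widehat H^c$ at $U=V=0$ is the twisted sutured Floer homology of the link exterior. Specializing indeterminates can only increase the rank in each grading, so $P(\widehat H^c)\le P(\HFL(L))$.

Let $J=\{j:c_j\ne1\}$, and let $\T^c$ be the homology obtained by keeping the $U_j$ with $j\in J$ and setting all other variables to zero. Differentiating~\eqref{e:curv} with respect to $V_j$ shows that $U_j$ is null-homotopic for $j\in J$, by a homotopy that is linear over the remaining variables. Hence
\begin{equation}\label{e:cube}
P(\T^c)\prod_{j\in J}(1+\sigma t_j)=P(\widehat H^c)\le P(\HFL(L)).
\end{equation}
We say that each generator of $\T^c$ contributes a $|J|$-dimensional \emph{cube} to $\HFL(L)$. When every $c_j\neq1$ we write $\T(L)$ for $\T^c$. Its Euler characteristic is $\Delta_L$.

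\begin{lemma}\label{l:hull}
If $L$ is non-split, the sets of levels supporting $\widehat H^c$ and $\HFL(L)$ have the same convex hull.
\end{lemma}

\begin{proof}
Let $u\in\Z^n$ have nonzero entries. Decomposing the exterior along a norm-minimizing surface dual to $u$ gives a taut sutured manifold. Juh\'asz's decomposition theorem~\cite[Theorem 1.3]{J} identifies its sutured Floer homology with the part of $\HFL(L)$ where $u$ takes an extreme value. The decomposition theorem also holds with twisted coefficients~\cite[Proposition 4.14]{AL}. Continuing along a hierarchy to a product, we find that $\widehat H^c$ is nonzero at the same value of $u$. These directions $u$ are dense, so the lemma follows.
\end{proof}

Suppose now that $n\ge3$, and fix a component $\alpha$. Take $c_\alpha=1$, and let the other $c_j$ be nontrivial powers of one indeterminate. This choice defines $\T'=\T^c$, as well as $\T(L-\alpha)$. To define $\T(L)$ in this setting, multiply $c_\alpha$ by a second indeterminate $\xi$, and multiply one other $c_j$ by $\xi^{-1}$.

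\begin{lemma}\label{l:twist}
With these choices:
\begin{itemize}
\item[(a)] $P(\T')\ge(1+\sigma t_\alpha)P(\T(L))$.
\item[(b)] Each of $V_\alpha$ and $U_\alpha$ induces a spectral sequence from $\T'$ preserving $v_j$ for $j\ne\alpha$. With the grading shifts of (F2), both limits have Poincar\'e polynomial $(1+\sigma)P(\T(L-\alpha))$.
\item[(c)] $\dim\T'\ge\dim\T(L)+2\dim\T(L-\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by setting $U_\alpha=0$ and specializing $\xi$ to $1$.

For (b), set one of $U_\alpha,V_\alpha$ to $1$ and all other variables to $0$. This gives the twisted complex of $L-\alpha$ with a free basepoint, around which the twisting is trivial since $c_\alpha=1$. Its homology has Poincar\'e polynomial $(1+\sigma)P(\widehat H^c(L-\alpha))$. Restoring the null-homotopic variables $U_j$, $j\ne\alpha$, divides this by $\prod_{j\ne\alpha}(1+\sigma t_j)$.

For (c), set $U_j=V_j=0$ for $j\ne\alpha$, and write $U=U_\alpha$, $V=V_\alpha$ and $\xi=1+\epsilon$. Work with power series in $\epsilon$. After cancellation we have a free module of rank $E=2^{n-1}\dim\T'$, on which $\partial\equiv0$ modulo $(\epsilon,U,V)$ and $\partial^2$ is a unit times $\epsilon UV$. Write $\partial_m$ for the coefficient of a monomial $m$ in $\partial$. Then
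\[
[\partial_\epsilon,\partial_{UV}]+[\partial_U,\partial_{\epsilon V}]+[\partial_V,\partial_{\epsilon U}]
\]
is invertible, so the ranks of $\partial_\epsilon$, $\partial_U$ and $\partial_V$ add up to at least $E/2$. The same is then true of the generic ranks of $\partial$ along the three coordinate axes. Thus the generic homologies along these axes have total dimension at most $2E$. Their dimensions are $2^n\dim\T(L)$, $2^n\dim\T(L-\alpha)$ and $2^n\dim\T(L-\alpha)$.
\end{proof}

\section{The knot Floer homology of $\Lambda(a,b)$}\label{s:model}

From now on $\Lambda=\Lambda(dp,dq)$, with $p$ and $q$ coprime. Put
\[
n=d+1,\qquad N=dq+1,\qquad g=\tfrac12(p-1)(q-1),\qquad S=p\Z_{\ge0}+q\Z_{\ge0}.
\]
The link $\Lambda$ consists of its axis and $d$ copies of $T(p,q)$. Each copy links the axis $p$ times and every other copy $pq$ times. We have~\cite{EN}
\begin{equation}\label{e:alex}
\delta=dg+dp+\tbinom d2pq,\qquad \Delta_\Lambda(t,\dots,t)=\frac{(1-t^{Np})^d}{1-t^N}.
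\end{equation}

Call an integer $w\ge0$ \emph{full} if $q$ divides $w$, and \emph{partial} otherwise. Let $s(w)=d+1$ if $w$ is full and $s(w)=d$ if $w$ is partial. Let $\rho(w)$ be the number of pairs $i,j\ge0$ with $ip+jq=w$. It equals $\lfloor w/pq\rfloor+1$ if the remainder of $w$ modulo $pq$ lies in $S$, and $\lfloor w/pq\rfloor$ otherwise. Define
\[
r(w)=\min(\rho(w),s(w)),\quad \ell(w)=\sum_{w'<w}s(w')=dw+\lceil w/q\rceil,\quad h(w)=\sum_{w'<w}r(w'),\quad \beta(w)=\ell(w)-h(w).
\]
We need only an upper bound for $\HFK(\Lambda)$. It is close to Gorsky and Hom's computation for cable links~\cite{GH}.

\begin{proposition}\label{p:model}
In index and height, $P(\HFK(\Lambda))\le\sum_wP_w$. The polynomial $P_w$, called \emph{block $w$}, is zero if $r(w)=0$. Otherwise, writing $r,s,\ell,h$ for their values at $w$, it has these properties.
\begin{itemize}
\item[(a)] Its heights lie in $[\ell,\ell+s]$. It has one term of index $2h$, at height $\ell$, and all other terms have greater index. Every term has $\beta\ge\beta(w)-\frac12(r-1+n-s)$, with equality only at height $\ell$.
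\item[(b)] For $0<j<s$, the coefficient of $t^{\ell+j}$ is $\binom sj\binom{s-2}{r-1}\sigma^{2h+r-1+j}(1+\sigma)^{n-s}$.
\item[(c)] If $r=1$, then $P_w=\sigma^{2h}t^\ell(1+\sigma t)^s(1+\sigma)^{n-s}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be the homology of the complex $C$ of $\Lambda$. By Gorsky and N\'emethi~\cite{GN1,GN2}, the part of $M$ in level $v$ is a copy of $\F[\UU]$ generated in index $2H(v)$, on which each $U_jV_j$ acts as $\UU$. Here $H(v)$ is the codimension in $\mathbb C\{x,y\}$ of the ideal of functions having order at least $v_j$ on the $j$th branch for all $j$. The actions of $U_j$ and $V_j$ are then determined by the gradings.

Give $x$ and $y$ weights $p$ and $q$. Let $B(w)$ be the set of all branches, with the axis omitted if $w$ is partial. Let $v(w)$ have entry $\lceil w/q\rceil$ on the axis and $w$ elsewhere. A homogeneous polynomial of weight $w$ is a fixed monomial times a binary form in $x^q,y^p$. It vanishes identically on a branch outside $B(w)$. On a branch $j\in B(w)$ it has order $v_j(w)$, unless the form vanishes at the point of $\mathbb{CP}^1$ determined by $j$. These points are distinct, so
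\[
H(v)=\sum_w\min(r(w),k_w(v)),\qquad k_w(v)=\#\{j\in B(w):v_j>v_j(w)\}.
\]
Replacing the terms with $w'<w$ by $r(w')$ defines a submodule $M_w\subset M$. The quotient $Q=M_w/M_{w+1}$ is $\F[\UU]/\UU^{r(w)-k_w(v)}$ in level $v$ if $k_w(v)<r(w)$, and is zero otherwise.

On both $M_w$ and $Q$, the map $V_j$ out of level $v$ is bijective if $v_j\le v_j(w)$. On $Q$, the map $U_j$ out of level $v$ is surjective if $v_j\ge v_j(w)$. To see this, let $w'\ge w$ be the weight with $j\in B(w')$ and $v_j(w')=v_j$. We must check that $k_w(v)<r(w)$ implies $k_{w'}(v)<r(w')$, and we may assume $w'>w$. Certainly $k_{w'}(v)<s(w')$. If $w'$ is full, then $k_{w'}(v)\le k_w(v)$ and $\rho(w')\ge\rho(w)$. If $w'$ is partial, then $k_{w'}(v)\le k_w(v)-1$ and $\rho(w')\ge\rho(w)-1$. This proves surjectivity. It follows that $U_j$ is bijective on $Q$ once $v_j\ge v_j(w+1)$.

There is a spectral sequence from $\Tor^R(M,\F)$ to $\HFL(\Lambda)$, and $\Tor^R(M_w,\F)$ lies in heights at least $\ell(w)$. So we may take $P_w$ to be the Poincar\'e polynomial of $\Tor^R(Q,\F)$. Compute this with the Koszul complex, translating $v(w)$ to $0$ and writing $B=B(w)$. After cancelling the bijections above, only the levels $e_I$ with $I\subset B$ remain. In level $e_I$ we have a cube of groups $Q(e_{I'})$, indexed by all sets $I'$ of branches, with edge maps $U_j$ for $j\in I$ and $V_j$ for $j\notin I$.

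If there is a $j\in B-I$, replace the injective map $V_j$ by its cokernel. This leaves one generator, of index $2h+|I|+|I'|$, for each $I'\not\ni j$ with $|I'\cap B|<r$. The remaining $V$ maps vanish, and the $U$ maps are isomorphisms wherever both ends are nonzero. For $I\ne\emptyset$ the homology is therefore concentrated in $|I'\cap B|=r-1$, with rank $2^{n-s}\binom{s-2}{r-1}$.

If $I=B$, replace one surjective map $U_j$ by its kernel. All other maps then vanish, and the indices lie between $2h+r-1+s$ and $2h+2r-2+n$. This proves (a) and (b). If $r=1$, then $Q$ is the quotient of $R$ by the $U_j$ with $j\in B$ and the $U_jV_j$ with $j\notin B$, which gives (c).
\end{proof}

List the elements of $S$ as $w_0<w_1<\cdots$, and write $\ell_k=\ell(w_k)$ and $\beta_k=\beta(w_k)$. Put $k_*=pq-g$, so that $w_{k_*}=pq$, and put $\beta_*=\beta(pq)=Np-k_*$. For $k<k_*$ we have $r(w_k)=1$ and $h(w_k)=k$, so
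\[
\beta_{k+1}-\beta_k=\ell_{k+1}-\ell_k-1\ge s(w_k)-1 .
\]
Since $S=(p+S)\sqcup\{0,q,\dots,(p-1)q\}$, we also have
\begin{equation}\label{e:period}
\beta(w+p)=\beta(w)-\lceil w/q\rceil+dp\qquad\text{for } 0\le w\le pq-p.
\end{equation}
Now let $d\ge2$. Then $\delta-\beta_*=(d-1)(g+p)+\binom{d-1}2pq\ge d/2$, so~\eqref{e:acyc} applies in degrees $\beta<\beta_*$. Moreover $r(pq)=2$, and $\beta(w)\ge\beta_*+d-1$ for $w>pq$. Hence Proposition~\ref{p:model}(a) shows that, for $k\le k_*$,
\begin{equation}\label{e:later}
\text{all terms of the blocks $w\ge w_k$ have $\beta\ge\beta_k-\tfrac12$, with equality only at height $\ell_k$.}
\end{equation}

\section{A criterion for detecting $\Lambda(a,b)$}\label{s:crit}

Suppose $\HFK(L)\cong\HFK(\Lambda)$, and let $L$ have $n'$ components. The top Maslov grading of $\HFK(\Lambda)$ is $(n-1)/2$, so $n'\le n$ by (F1). The Maslov gradings of $\HFK(L)$ lie in $\Z+(n'-1)/2$, so $n'\equiv n$ modulo $2$. The rank is even, so $n'\ne1$. Hence $n'=n$ if $d\le2$, and Theorem~\ref{main1} follows from Theorem~\ref{main2}.

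\emph{For the rest of the paper, $L$ has $n$ components and $\HFK(L)\cong\HFK(\Lambda)$.} Thus~\eqref{e:alex} and Proposition~\ref{p:model} apply to $L$. In particular $\Delta_L\ne0$, so $L$ is non-split.

By~\eqref{e:alex}, $\T(L)$ has at least $\binom{d-1}{\lfloor m/p\rfloor}$ generators of height $Nm$, for each $0\le m<dp$. We call these $2^{d-1}p$ generators \emph{forced}. By Proposition~\ref{p:model}(b), their cubes account for all of $\HFL(L)$ at heights strictly inside a full block.

\begin{proposition}\label{p:crit}
Suppose $L$ has a component $\alpha$ such that $l_{\alpha j}=p$ for all $j\ne\alpha$, and $l_{ij}=pq$ for all distinct $i,j\ne\alpha$. Suppose also that every generator of $\T(L)$ satisfies $|v|=Nv_\alpha$. Then $L$ is isotopic to $\Lambda$.
\end{proposition}

\begin{proof}
The heights of $\T(L)$ lie between $0$ and $2\delta-n=N(dp-1)$. By Lemma~\ref{l:hull}, $\HFL(L)$ is therefore supported in $0\le v_\alpha\le dp$. By (F2), each Alexander grading supporting $\HFK(\alpha)$ appears in $\HFL(L)$ at two values of $v_\alpha$ which differ by $\lambda_\alpha=dp$. So there is only one such grading, and $\alpha$ is an unknot~\cite{OSgenus}.

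Let $u_\alpha=dq$, and let $u_j=-1$ for $j\ne\alpha$. Then $u$ vanishes on the support of $\T(L)$, so it has Thurston norm zero by Lemma~\ref{l:hull} and (F4). The exterior is irreducible with incompressible boundary. Hence $u$ is represented by disjoint annuli whose boundaries are coherently oriented on each torus. The linking numbers determine these boundaries. There is one longitudinal curve on each $L_j$ with $j\ne\alpha$. On $\alpha$ there are $d$ curves, each homologous to $q$ longitudes plus $p$ meridians.

An annulus joining two components other than $\alpha$ would be dual to $-e_i-e_j$. This is impossible, since the boundary of that class on $\alpha$ is $2p$ meridians. So each $L_j$ is joined to $\alpha$. The annuli isotope $L-\alpha$ to the $d$ curves on $\alpha$, and $l_{\alpha j}=p$ fixes their orientations. The result is $\Lambda$.
\end{proof}

\section{Knot Floer homology detects $\Lambda(p,q)$}\label{s:one}

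We begin with two-component links. Here there are so few generators that we can follow essential cycles through the entire complex.

\begin{theorem}\label{t:one}
If $d=1$, then $L$ is isotopic to $\Lambda$.
\end{theorem}

Each weight $0\le w\le(p-1)q$ is full, or a \emph{step} ($w\in p+S$), or a \emph{gap} ($w\notin S$). A \emph{run} is a maximal interval of steps. The symmetry of $\HFK$ exchanges the heights of block $w$ with those of block $(p-1)q-w$. This exchanges steps and gaps, because $w\in S$ if and only if $pq-p-q-w\notin S$.

Apply Proposition~\ref{p:model}(c) at each height and at the symmetric height. We find that, apart from the $p$ forced squares, generators occur only at heights $\ell(w)$ separating a gap from a run. There are at most two at each such height. Their indices are $2h(w)$ and $2h(w)+1$ at the start of a run, and $2h(w)-1$ and $2h(w)$ at the end.

No further square fits, so $\T(L)$ consists of the forced generators. Let $X_0,\dots,X_{p-1}$ be their levels, with $|X_m|=Nm$. The Torres formula gives $|l_{12}|=p$. The two generators at any height outside the squares cancel in the Euler characteristic, so they have the same level. List these levels, together with all $X_m$ and $X_m+(1,1)$, in order of height.

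\begin{lemma}\label{l:chain}
This list is nondecreasing in both coordinates. Moreover, if $w\in S$, $w\le(p-1)q$, and $w-1$ is not a step, then there is a generator $x$ of height $\ell(w)$ and index $2h(w)$ which is an essential cycle.
\end{lemma}

\begin{proof}
We induct on $w$, starting from $x_0$. Let $x$ be as stated and put $h=h(w)$. Let $w,\dots,w+r-1$ be steps, where $r\ge0$ and $w+r$ is a gap or is full. Besides $x$, there is at most one generator $z$ with $\beta(z)=\beta(x)$. If $r\ge1$, it is the generator of even index at height $\ell(w+r)$. If $r=0$, it exists only when $q=1$, and then the previous stage of the induction will have shown that $v(z)=v(x)$.

Let $\theta(y)$ denote the coefficient of $x$ in $\partial y$, and put $F=U_1V_1+U_2V_2$. Since $\partial A_{12}x=Fx$, the element $A_{12}x$ is a cycle modulo $(V_1,V_2)$. As $\beta(x)\le\delta-1$, we may apply~\eqref{e:acyc}. There is thus a $\mu$, either zero or a Laurent monomial in $U_1,U_2$, such that $\zeta=A_{12}x+\mu\,\partial z$ is homogeneous and vanishes modulo $(V_1,V_2)$. We have $\partial\zeta=Fx$. By~\eqref{e:arrow}, only generators with $\beta=\beta(x)+\frac12$ contribute to $\theta(\zeta)=F$.

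\emph{Suppose $w+r$ is a gap.} The possible contributors are the odd generator $y$ at the end of this run and the odd generator at the start of the next. The second contributes at most a monomial, so $\theta(y)\ne0$. The gradings allow only one other term in $\partial y$, namely $V^cx'$, where $x'$ is the generator of index $2h+2r$ after the gaps. This term occurs because $x$ is essential. So $x'$ is an essential cycle, and $v(x)\le v(y)\le v(x')$.

\emph{Suppose $w+r=mq$.} Let $y_1,y_2$ be the generators at levels $X_m+e_1$ and $X_m+e_2$. The gradings give $\zeta=\mu_1V_1y_1+\mu_2V_2y_2$, with each $\mu_j$ zero or a Laurent monomial in $U_1,U_2$. Since $F$ is not a monomial, both $\mu_j$ and both $\theta(y_j)$ are nonzero. Hence $v(x)\le X_m$. We are done if $m=p-1$, so assume $m<p-1$.

The equation $\partial\zeta=Fx$ shows that $\partial y_1=\theta(y_1)x+V_2\eta$ and $\partial y_2=\theta(y_2)x+V_1\eta$, for an essential cycle $\eta$ of level $X_m+(1,1)$. If a run follows the square, then $\eta$ must be the last corner of the square, and it is the next cycle we need.

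Otherwise, consider $y_1+y_2$, which is a cycle at $V=0$, $U=1$. By~\eqref{e:acyc} it bounds an element with $\beta=\beta(x)+1$, and the only such generators have height $|X_m|+2$. If a gap follows, that element is the last corner of the square. This corner then cannot occur in the cycle $\eta$, so $\eta=V^cx'$ with $x'$ the generator of index $2h+2r+2$ after the gaps. If $q=1$, that element and $\eta$ are independent and both have level $X_m+(1,1)$. We take them as the next $z$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
By Lemma~\ref{l:chain}, all levels are nonnegative and $X_{m+1}\ge X_m+(1,1)$. Applying~\eqref{e:shift} to $x_0$ gives $l_{12}\ge0$, so $l_{12}=p$. By Proposition~\ref{p:crit}, it suffices to find a component $\alpha$ with $v_\alpha(X_m)=m$ for all $m$. This is immediate if $p=1$ or $q=1$.

Otherwise, let $x$ be the cycle of Lemma~\ref{l:chain} at $w=p$. It has index $2k$ and height $p+k$, where $k=\lceil p/q\rceil$ is the number of squares before it. Name the components $\alpha$ and $K$ so that the next level in the list has larger $v_K$ than $x$. Then no term $U_\alpha^ax$ occurs in a boundary, so $x$ is nonzero in $U_\alpha$-homology. By (F2) there is a generator with $K$-level $v_K(x)-p$ and index $2(k-v_\alpha(x)+\tau_\alpha)$.

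It follows that $v_K(x)\ge p$. Since $v_\alpha(x)\ge k$, both inequalities are equalities. The only generator of even index with $v_K=0$ is $x_0$, so $\tau_\alpha=0$. Symmetry now gives $v_\alpha(X_{p-1})=p-1$. As $v_\alpha(X_m)$ is strictly increasing, it equals $m$.
\end{proof}

\section{Knot Floer homology and linking numbers}\label{s:link}

From now on $d\ge2$. We can no longer follow essential cycles through the whole complex, but we can do so while $r(w)=1$. This gives the following result.

\begin{proposition}\label{p:link}
Suppose $d\ge3$ or $q=1$. Then $L$ has a component $\alpha$ with $l_{\alpha j}=p$ and $l_{ij}=pq$ for all distinct $i,j\ne\alpha$. For $0\le m<p$, the forced generator of height $Nm$ has $v_\alpha=m$.
\end{proposition}

Say that a minimal complex $D$ over $R$, graded by index and level, has \emph{type $k$} if:
\begin{itemize}
\item[(i)] its generators satisfy $P\le\sum_{w\ge w_k}P_w$;
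\item[(ii)] its homology at $V=1$ is $\F[\UU]$, generated in index $2k$;
\item[(iii)] it has homotopies $A_{ij}$ as in (F3);
\item[(iv)] $D|_{V=0,\,U=1}$ is acyclic in degrees $\beta<\beta_*$.
\end{itemize}
Thus $C$ has type $0$. A complex of type $k$ has a unique generator of index $2k$, and this generator is a cycle.

\begin{lemma}\label{l:peel}
Let $D$ have type $k<k_*$, let $x$ be its generator of index $2k$, and let $s=s(w_k)$. There is a set $B$ of $s$ components with the following properties. Put $f_j=U_j$ for $j\in B$ and $f_j=U_jV_j$ for $j\notin B$.
\begin{itemize}
\item[(a)] Taking the coefficient of $x$ defines a chain map $D\to R/(f_1,\dots,f_n)$.
\item[(b)] If $s\ge3$, this map lifts to a surjection $\pi$ from $D$ onto the Koszul complex $\mathcal K$ of $f_1,\dots,f_n$. The kernel has type $k+1$, and its generator $x'$ of index $2k+2$ satisfies $v(x')\ge v(x)+e_B$.
\end{itemize}
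\end{lemma}

\begin{proof}
Shift the gradings so that $x$ has index and level $0$. Let $\theta(z)$ be the coefficient of $x$ in $\partial z$.

\emph{Step 1: generators of index $1$.} There are at most $s$ of these at height $1$, at most $n-s$ at height $0$, and no others. Let $B$ be the set of $j$ for which some generator $y_j$ has $\theta(y_j)=U_j$, so $|B|\le s$.

The element $A_{ij}x$ is a sum of terms $V_ly$ with $y$ of level $e_l$, and possibly a generator of level $0$. Also $\theta(A_{ij}x)=U_iV_i+U_jV_j$. So, modulo the $U_lV_l$ with $l\in B$, the polynomials $U_iV_i+U_jV_j$ span a space of dimension at most $n-s\le1$. Since $n\ge3$, this forces $|B|=s$. If $B$ omits a component $\alpha$, there is also a generator $y_\alpha$ of level $0$. After adding terms $V_ly_l$ to it, we have $\theta(y_\alpha)=U_\alpha V_\alpha$.

Thus $y_1,\dots,y_n$ are all the generators of index $1$, and $\theta(y_j)=f_j$. Writing $V_j'=U_jV_j/f_j$, we must have $A_{ij}x=V_i'y_i+V_j'y_j$. Applying $\partial$ shows that $V_j'(\partial y_j+f_jx)$ is independent of $j$. Therefore
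\begin{equation}\label{e:dy}
\partial y_j=f_jx+\Big(\prod_{l\in B-\{j\}}V_l\Big)\eta
\end{equation}
for a cycle $\eta$ of index $2$ and level $e_B$. By (ii), $\eta\ne0$.

\emph{Step 2: proof of (a).} Every monomial of $\theta(z)$ contains some $U_j$, which settles the case $s=n$. So let $\alpha\notin B$, and suppose $\theta(z)$ contains $U_\alpha^aV^c$ with $c_\alpha=0$. Then $a\ge2$ by Step 1, and $z$ has index $2a-1$, height $a-|c|$, and $\beta=\frac12-|c|$. Proposition~\ref{p:model}(c) and~\eqref{e:later} force $a=2$ and $c=0$. So $z$ has index $3$ and level $2e_\alpha$.

For $j\in B$, equation~\eqref{e:dy} gives $\partial A_{\alpha j}y_j\equiv U_jy_\alpha$ modulo the $V$ variables. Hence there is a generator of index $2$ at level $e_j$. These $d$ generators exhaust index $2$ at height $1$, so there is none of index $2$ at level $e_\alpha$. There is also no generator of index $4$ and height $2$, again by Proposition~\ref{p:model}(c) and~\eqref{e:later}.

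Now work modulo all variables except $U_\alpha$. Then $\partial z=U_\alpha^2x$, so $A_{\alpha j}\partial z=U_\alpha^2y_\alpha$. But $A_{\alpha j}z$ is a multiple of $x$, so $\partial A_{\alpha j}z=0$. This contradicts (iii).

\emph{Step 3: heights below $s$.} Assume $s\ge3$. Since $\mathcal K$ resolves $R/(f_1,\dots,f_n)$, the map in (a) lifts to a homogeneous chain map $\pi\colon D\to\mathcal K$. Write $\kappa_I$ for the basis of $\mathcal K$, where $\kappa_I$ has index $|I|$ and level $e_{I\cap B}$. Number the components so that $1\in B$.

Set $V=1$ for the moment. The elements $U^a\kappa_I$ of level at least $e_B$ span a subcomplex $\mathcal F$ of $\mathcal K|_{V=1}$. It is a copy of the part of $\mathcal K$ in level $e_B$. It is acyclic, because $R/(f_1,\dots,f_n)$ vanishes in that level.

Let $\mathcal E$ be the Koszul complex of $U_1,U_1+U_2,\dots,U_1+U_n$ over $\F[U_1,\dots,U_n]$. For $I\subset\{2,\dots,n\}$, let $A_I$ be the ordered product of the $A_{1j}$ with $j\in I$. Map the basis elements of $\mathcal E$ labelled $I$ and $I\cup\{1\}$ to $\pi(A_Ix)$ and $\pi(A_Iy_1)$. By~\eqref{e:dy}, this is a chain map up to the errors $\pi(A_I\eta)$, which lie in $\mathcal F$. As $\mathcal F$ is acyclic, adding a map into $\mathcal F$ turns it into a chain map. The result is a quasi-isomorphism between minimal free resolutions of $\F$, and hence an isomorphism.

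It follows that, at $U=0$ and $V=1$, the map $\pi$ followed by projection onto the span of the $\kappa_I$ of height less than $s$ is surjective. This map does not decrease height. By (i), in each index and each height less than $s$, the complex $D$ has no more generators than $\mathcal K$. Hence $\pi$, reduced modulo all variables, is an isomorphism in heights less than $s$.

\emph{Step 4: height $s$.} Let $\kappa=\kappa_I$ with $I\supset B$, and set $V=0$ and $U=1$. By Step 3, the cycle $\partial\kappa$ lifts to a cycle of $D$. By (iv), this lift is the boundary of some $z$. Then $\pi(z)+\kappa$ is a cycle of $\mathcal K$ in degree $\beta(\kappa)$. No such cycle involves $\kappa$, so $\pi(z)$ does.

Thus some generator of $D$ with $\beta=\beta(\kappa)\le s/2$ has a term $U^a\kappa$ in its image. Its height is $s+|a|$. The terms of later blocks have $\beta\ge s-\frac32\ge s/2$, and by~\eqref{e:later} equality throughout is possible only at height $s$. So $a=0$. Hence $\pi$ is surjective modulo the variables, and therefore surjective.

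\emph{Step 5: the kernel.} Properties (i), (ii) and (iv) for $\ker\pi$ follow from the exact sequence. The gradings force $\pi(\eta)=0$ and $\eta=V^cx'$, so $v(x')\ge e_B$.

For (iii), observe that the coefficient of $x$ in $A_{ij}z$ always lies in $(f_1,\dots,f_n)$. Otherwise there would be a component $\alpha\notin B$ and a generator $z$ with $v_\alpha(z)>0$ and $\beta(z)\le\frac12$. But the generators of $\mathcal K$ have $v_\alpha=0$, and those of $\ker\pi$ have $\beta\ge\frac32$.

Let $A'$ be exterior multiplication by $V_i'\kappa_{\{i\}}+V_j'\kappa_{\{j\}}$ on $\mathcal K$. The chain map $\pi A_{ij}+A'\pi$ vanishes after projection to $R/(f_1,\dots,f_n)$, so it is null-homotopic. Lift a null-homotopy through $\pi$ to a map $H\colon D\to D$. Then $A_{ij}+\partial H+H\partial$ preserves $\ker\pi$, and it is the required homotopy.
\end{proof}

Apply Lemma~\ref{l:peel} repeatedly, for as long as $s\ge3$. We obtain subcomplexes $C=D_0\supset D_1\supset\cdots$, sets $B_k$, and essential cycles $x_k\in D_k$ with $v(x_{k+1})\ge v(x_k)+e_{B_k}$. If $w_k=mq<pq$, then $v(x_k)$ is the level of the forced generator of height $Nm$, since the generators of height $Nm+1$ have levels $v(x_k)+e_j$. If $d\ge3$ or $q=1$, the process reaches $D_{k_*}$. In every case it reaches the weight $p$.

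\begin{lemma}\label{l:axis}
Suppose $q\ge2$. Let $w_k=p$, and let $\alpha$ be the component missing from $B_k$. Then $\gamma_\alpha=dp$, $\tau_\alpha\ge0$, and $l_{\alpha j}\ge0$ for all $j\ne\alpha$.
\end{lemma}

\begin{proof}
The elements of $S$ below $p$ are full. So $v_j(x_k)\ge k$ for all $j$, and $D_k\to C$ is a homotopy equivalence once $U_\alpha=1$. By Lemma~\ref{l:peel}(a), $x_k$ is then nonzero in $U_\alpha$-homology. It remains nonzero if the $V_j$ with $j\ne\alpha$ are set to $1$ instead of $0$.

The second statement shows that the class of $x_k$ in the copy of $\F[\UU]$ given by (F1) and (F2) is not divisible by $\UU$. Hence $k=v_\alpha(x_k)-\tau_\alpha$, and so $\tau_\alpha\ge0$. The $U_\alpha$-homology class of $x_k$ therefore corresponds to a $V_\alpha$-homology class of index $0$, which must be $x_0$. By~\eqref{e:shift}, $l_{\alpha j}=v_j(x_k)$ and $\gamma_\alpha=\beta(p)=dp$.
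\end{proof}

\begin{lemma}\label{l:same}
If $d\ge3$ and $q\ge2$, then $\alpha\notin B_k$ for every partial $w_k<pq$.
\end{lemma}

\begin{proof}
Let $w_k=w+p$ be the first exception, where $w\in S$. Let $W^U$ be the image of $H_*(C|_{U_\alpha=1})$ in the $U_\alpha$-homology, and define $W^V$ likewise. These subspaces correspond under (F2).

At $U_\alpha=1$, the quotient $D_i/D_{i+1}$ is acyclic if $\alpha\in B_i$, and otherwise its homology is generated by $x_i$. The generators of $D_{k+1}$ have $\beta>\beta_k$. So the part of $W^U$ in degrees $\beta\le\beta_k$ is spanned by the $x_i$ with $i<k$ and $w_i$ partial. Its dimension is at most $\#(S\cap[0,w))$.

Now let $w_i\le w$. A generator of index $2i-1$ comes from an earlier Koszul quotient, and its level differs from $v(x_i)$ in some coordinate other than $\alpha$. Indeed, in those coordinates only the last corners of $D_{i-1}/D_i$ can agree with $x_i$, and they have index at least $2i-2+d$. So $x_i$ is nonzero in $W^V$. Since $v_\alpha(x_i)\ge\lceil w_i/q\rceil$, equations~\eqref{e:shift} and~\eqref{e:period} show that its image in $W^U$ has $\beta\le\beta(w_i+p)\le\beta_k$. This gives $\#(S\cap[0,w])$ independent classes, a contradiction.
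\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:link}]
If $q\ge2$, take $\alpha$ from Lemma~\ref{l:axis}. If $q=1$, take any component. Suppose a component $j$ lies in every $B_k$. Then the $U_j$-homology of $C$ is that of $D_{k_*}$. It contains a class in the integer degree $\beta=\gamma_j$, by~\eqref{e:shift} applied to $x_0$. So $\gamma_j\ge\beta_*$ by~\eqref{e:later}. By Lemma~\ref{l:same}, this applies to every $j\ne\alpha$. When $q=1$ it also applies to $\alpha$, and $\beta_*=dp$. Thus $\gamma_\alpha\ge dp$ in all cases. Also $\tau_\alpha\ge0$, by~\eqref{e:ess} for $x_0$.

Let $v=v(x_{k_*})$, so $|v|=Np$. For $j\ne\alpha$ put $\varepsilon_j=k_*-v_j+\tau_j$, which is nonnegative by~\eqref{e:ess}, and let $\varepsilon=\sum_{j\ne\alpha}\varepsilon_j$. We have
\[
\sum_j(\gamma_j+\tau_j)=2\delta=d\beta_*+dg+dp,\qquad \sum_{j\ne\alpha}\tau_j=\varepsilon+dg+p-v_\alpha .
\]
The lower bounds on the $\gamma_j$ therefore give
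\begin{equation}\label{e:lower}
v_\alpha-p\ge\varepsilon+\tau_\alpha .
\end{equation}
If $q=1$, then $v=(p,\dots,p)$. If $q\ge2$, then~\eqref{e:ess} with $J=\{\alpha,j\}$ gives $v_\alpha\le\varepsilon_j+\tau_\alpha+l_{\alpha j}$. Averaging over $j$ and using $\lambda_\alpha=dp-\tau_\alpha$, we get
\[
v_\alpha-p\le\varepsilon/d+(1-1/d)\tau_\alpha .
\]
In either case $\varepsilon=\tau_\alpha=0$ and $v_\alpha=p$. Equality in~\eqref{e:lower} then gives $\gamma_j=\beta_*$ for $j\ne\alpha$, that is, $\lambda_j=\sum_{i\ne j}v_i$.

Since $\varepsilon_j=0$, we have $v_i\le l_{ij}$ by~\eqref{e:ess}. Hence $l_{ij}=v_i$ for all $j\ne\alpha$ and $i\ne j$. So $l_{\alpha j}=p$. The $v_j$ with $j\ne\alpha$ are equal to one another and sum to $dpq$, so $l_{ij}=pq$. Finally, $v_\alpha(x_k)$ is nondecreasing, rises at each of the $p$ full weights below $pq$, and ends at $p$. So it equals $m$ when $w_k=mq$.
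\end{proof}

\section{Knot Floer homology detects $\Lambda(dp,dq)$ among $(d+1)$-component links}\label{s:many}

We now use the linking numbers to control the part of the complex that Section~\ref{s:link} did not reach.

\begin{theorem}\label{t:many}
Let $d\ge2$, and suppose $d\ge3$ or $q=1$. Then $L$ is isotopic to $\Lambda$.
\end{theorem}

The two lemmas in this section hold for all $d\ge2$.

\begin{lemma}\label{l:count}
If $d=3$, then $\T(L)$ consists of the forced generators. If $d\ne3$, then $\dim\T'\le2^{d-1}(p+pq)$ for any choice of $\alpha$.
\end{lemma}

\begin{proof}
A cube in $\HFL(L)$ that is additional to the forced cubes avoids the heights inside full blocks. It therefore lies within a stretch of consecutive partial blocks.

Let $d=3$. A four-dimensional cube has multiplicities $4,6,4$ at its three middle heights, each in a single index. One of these heights lies inside a partial block, where Proposition~\ref{p:model}(b) allows at most $3$ generators in each index. So there is no additional cube.

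Let $d\ne3$. By Lemma~\ref{l:twist}(a), the forced cubes account for $2^dp$ generators of $\T'$. Each other generator contributes an additional $d$-dimensional cube. Count the generators of $\HFL(L)$ at the heights $\ell(w)+1$ and $\ell(w)+d-1$ for all partial $w$, counting twice when $d=2$. The total is at most
\[
4d\sum_{w\text{ partial}}\binom{d-2}{r(w)-1}=4d\,(pq-p)\,2^{d-2}.
\]
A cube aligned with a block contributes $2d$. If $d=2$, a cube that is not aligned also contributes $4=2d$. If $d\ge4$, a cube displaced by $\pm1$ contributes $2+\binom d2\ge2d$. A cube displaced by $j$, with $2\le j\le d-2$, contributes $\binom d{j-1}+\binom d{j+1}\ge2d$. So there are at most $2^{d-1}(pq-p)$ additional cubes.
\end{proof}

\begin{lemma}\label{l:coset}
Suppose $l_{\alpha j}=p$ and $l_{ij}=pq$ for all distinct $i,j\ne\alpha$. Let $Y\in\Z^n$ have entry $p$ at $\alpha$ and $pq$ elsewhere. Then $\T(L)$ consists of the forced generators. Each residue of $v_\alpha$ modulo $p$ is taken by exactly $2^{d-1}$ of them, and the levels of these differ by multiples of $Y$.
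\end{lemma}

\begin{proof}
We use the following observation. Let $Z$ be a nonconstant monomial, and suppose the coefficients of a Laurent polynomial $G$ have odd sum along a coset of $\langle Z\rangle$. Setting $Z=-1$ shows that the absolute values of the coefficients of $(1-Z)^eG$ along that coset sum to at least $2^e$.

Fix $j\ne\alpha$. By the Torres formula, setting all variables but $t_j$ to $1$ in $\Delta_{L-\alpha}$ gives, up to a unit,
\[
(1-t_j^{pq})^{d-2}\cdot\Delta_{L_j}(t_j)\frac{1-t_j^{pq}}{1-t_j}.
\]
The coefficients of the second factor sum to $\pm1$ on each residue class modulo $pq$. So $\dim\T(L-\alpha)\ge2^{d-2}pq$. Lemmas~\ref{l:count} and~\ref{l:twist}(c) now give $\dim\T(L)\le2^{d-1}p$, which is the first claim.

Next set all variables but $t_\alpha$ and $t_j$ to $1$ in $\Delta_L$. Up to a unit we get $(1-Z)^{d-1}\Delta_{\alpha\cup L_j}$, where $Z=t_\alpha^pt_j^{pq}$. By the Torres formula, the coefficients of $\Delta_{\alpha\cup L_j}$ sum to $\pm1$ on each residue class of $v_\alpha$ modulo $p$. So each residue class contains a coset of $\langle Z\rangle$ carrying at least $2^{d-1}$ generators of $\T(L)$. These $p$ cosets account for all the generators. As this holds for every $j$, the lemma follows.
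\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
Take $\alpha$ from Proposition~\ref{p:link}. The forced generators of heights $0,N,\dots,N(p-1)$ satisfy $|v|=Nv_\alpha$, and they represent every residue of $v_\alpha$ modulo $p$. The vector $Y$ satisfies the same equation. By Lemma~\ref{l:coset}, so does every generator of $\T(L)$. Now apply Proposition~\ref{p:crit}.
\end{proof}

\section{Knot Floer homology detects $\Lambda(2p,2q)$}\label{s:two}

One case remains. When $d=2$, Lemma~\ref{l:peel}(b) does not apply to partial blocks. We use the case of equality in Lemma~\ref{l:count} instead.

\begin{theorem}\label{t:two}
If $d=2$ and $q\ge2$, then $L$ is isotopic to $\Lambda$.
\end{theorem}

Take $\alpha$ from Lemma~\ref{l:axis}, and call the other components $L_1$ and $L_2$.

\begin{lemma}
We have $l_{\alpha1}=l_{\alpha2}=p$, $l_{12}=pq$ and $\tau_\alpha=0$. Moreover $\dim\T(L-\alpha)=pq$ and $\dim\T'=2p(q+1)$.
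\end{lemma}

\begin{proof}
By Lemmas~\ref{l:count} and~\ref{l:twist}(c), $|l_{12}|\le\dim\T(L-\alpha)\le pq$. By Lemma~\ref{l:axis}, $l_{\alpha1}$ and $l_{\alpha2}$ are nonnegative with sum $2p-\tau_\alpha\le2p$. Hoste's formula~\cite{H} for the derivative of $\Delta_L(t,t,t)$ at $t=1$, together with~\eqref{e:alex}, gives
\[
|l_{\alpha1}l_{\alpha2}+(l_{\alpha1}+l_{\alpha2})l_{12}|=p^2+2p^2q.
\]
So all these inequalities are equalities, and $l_{12}>0$.
\end{proof}

By Lemma~\ref{l:coset}, the generators of $\T(L)$ have levels $X_m$ and $X_m+Y$ for $0\le m<p$. Here $|X_m|=Nm$, and the numbers $v_\alpha(X_m)$ are distinct modulo $p$. Thus $\Delta_L=(1-t^Y)\sum_mt^{X_m}$. The Torres formula shows that the $v_1(X_m)$ are also distinct modulo $p$.

Call a fibre of the map $v\mapsto(v_1,v_2)$ a \emph{column}. For $0\le i\le q$, let column $(m,i)$ be the column of $X_m$ translated by $(ip,ip)$. These $p(q+1)$ columns are distinct. By the Torres formula and symmetry, $\T(L-\alpha)$ has one generator in each column $(m,i)$ with $i<q$, and all of their indices have the same parity.

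By Lemma~\ref{l:twist}(b), each column $(m,i)$ contains at least two generators of $\T'$, and hence exactly two. Both survive the $V_\alpha$ spectral sequence if $i<q$, and both survive the $U_\alpha$ spectral sequence if $i>0$. For $i=0$ and $i=q$ they are the generators given by Lemma~\ref{l:twist}(a). The case $i=0$ shows that $\T(L-\alpha)$ lies in even indices. For $0<i<q$ the two generators have the same level, because the Euler characteristic $(1-t_\alpha)\Delta_L$ vanishes in that column. Their indices are $e$ and $e+1$, with $e$ even.

Let $z_{m,i}$ be the generator of even index in column $(m,i)$. Then $z_{m,0}$ has level $X_m$ and index $2h(mq)$, and~\eqref{e:shift} gives
\begin{equation}\label{e:rec}
\beta(z_{m,i+1})=\beta(z_{m,i})-v_\alpha(z_{m,i})+2p .
\end{equation}

\begin{lemma}\label{l:nonneg}
We have $v_\alpha(X_m)\ge0$ for all $m$.
\end{lemma}

\begin{proof}
Suppose not. Let $X=X_m$ minimize $v_\alpha$, and write $mq=w_k$. The cycles of Section~\ref{s:link} have nonnegative levels, so $mq>p$ and $k\ge2$. By Lemma~\ref{l:hull}, no generator of $C$ has $v_\alpha<v_\alpha(X)$, and none has a level $v\le X$ with $v\ne X$.

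Let $x$ be a generator of $C$ of level $X$ and index $2k$. Among the generators of greater height, the only ones with index $2k+1$, and the only ones with $\beta=\beta_k+\frac12$, are the three generators $y_j$ at levels $X+e_j$.

Let $j\in\{1,2\}$. Since $l_{\alpha j}>0$, equation~\eqref{e:shift} shows that the $U_j$-homology vanishes where $v_\alpha=v_\alpha(X)$. So the coefficient of $U_j$ in $\partial y_j$ is $x$. In particular, $x$ is the only generator of its level and index. The coefficient of $U_jV_j$ in $\partial^2x=0$ now shows that $V_jy_j$ does not occur in $\partial x$.

Generators of index $2k$ have height at most $\ell_k$, so $x$ is the only one in its column. The twisted $V_\alpha$-homology is nonzero in this column and index, because $z_{m,0}$ survives. By specialization, the untwisted one is nonzero there too. So $V_\alpha y_\alpha$ does not occur in $\partial x$ either.

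Thus $x$ is a cycle at $U=0$, $V=1$. It is not a boundary, since there are no generators below level $X$. This contradicts (F1), as $2k>n-1$.
\end{proof}

\begin{lemma}\label{l:place}
Suppose $i\ge1$ and $\beta(z_{m,i})<\beta_*$. Then $z_{m,i}$ has height $\ell(w)$ and index $2h(w)$ for some partial $w\in S$ with $w<pq$. Distinct such generators give distinct weights $w$.
\end{lemma}

\begin{proof}
The height of $z_{m,q}$ exceeds $\ell(pq)$, so $i<q$ by~\eqref{e:later}. Let $e=\ind(z_{m,i})$. By~\eqref{e:cube}, column $(m,i)$ contributes four generators to $\HFL(L)$ at the next height, two of index $e+1$ and two of index $e+2$. The latter have $\beta\le\beta_*-1$, so this height belongs to a block $w<pq$.

At a height $\ell(w)$ with $w\le pq$, the only indices are $2h(w)$ and $2h(w)+1$. At a height inside a full block there is only one index. Since $e$ is even, our height must be $\ell(w)+1$ for a partial $w$, and $e=2h(w)$. The four generators exhaust that height.
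\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Symmetry gives $v_\alpha(X_m)+v_\alpha(X_{p-1-m})=p-1$. With Lemma~\ref{l:nonneg}, this shows that $m\mapsto v_\alpha(X_m)$ is a permutation of $\{0,\dots,p-1\}$. Suppose it is not the identity, and let $m$ be the least element it moves. Then $v_\alpha(X_m)>m$. By symmetry $m<p/2$, so $mq+p<pq$.

Write each $w\in S$ with $w<mq$ as $m'q+ip$, where $m'<m$. We claim that $z_{m',i}$ has height $\ell(w)$ and index $2h(w)$, and that $z_{m',i+1}$ occupies the weight $w+p$ in the sense of Lemma~\ref{l:place}. The first assertion holds for $i=0$. Suppose it holds for $i$. Since $v_\alpha(X_{m'})=m'$, the generator $z_{m',i}$ has $v_1+v_2=2w$, and so $v_\alpha=\lceil w/q\rceil$. By~\eqref{e:rec} and~\eqref{e:period}, $\beta(z_{m',i+1})=\beta(w+p)$. The function $\beta$ is strictly increasing on $S\cap[0,pq]$, so Lemma~\ref{l:place} proves the claim by induction on $i$.

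All the partial weights of $S$ below $mq+p$ are therefore occupied by generators $z_{m',i}$ with $m'<m$. But $v_\alpha(X_m)>m$ gives $\beta(z_{m,1})<\beta(mq+p)$, so $z_{m,1}$ occupies one of these weights as well. This contradicts Lemma~\ref{l:place}. Hence $v_\alpha(X_m)=m$ for all $m$, and Proposition~\ref{p:crit} applies.
\end{proof}

Theorems~\ref{t:one}, \ref{t:many} and~\ref{t:two} together prove Theorem~\ref{main2}, and hence Theorem~\ref{main1}.

\end{document}
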